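\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Mean density of real zeroes]{The mean density of real zeroes of
spherical, flat and hyperbolic random functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a spherical polynomial, a flat or hyperbolic random analytic
function, or a Weyl polynomial, built from i.i.d.\ real random variables with
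mean $0$ and variance $1$. Flasche and Kabluchko found the limit of
$n^{-1/2}\E N_n[a,b]$, where $N_n[a,b]$ counts the zeroes of $P_n$ in an
interval $[a,b]$ not containing the origin. We give a short, elementary proof of
their theorem. A cluster of zeroes makes $P_n$ small at many points
simultaneously, and this allows us to replace the delicate one-point small ball
estimate by a coarse estimate at finitely many points. The same proof covers
intervals containing the origin.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Kac~\cite{kac} showed that a polynomial of degree $n$ with independent standard
normal coefficients has about $\frac2\pi\log n$ real zeroes on average. Erd\H{o}s
and Offord~\cite{EO} obtained the same answer for random signs, and Ibragimov and
Maslova~\cite{IM} for centered coefficients of finite variance.

For the ensembles attached to the three geometries of constant curvature, the
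number of real zeroes has order $\sqrt n$. The Gaussian case is explicitly
computable; see Edelman and Kostlan~\cite{EK}. Universality results were proved
by Bleher and Di~\cite{BD} for spherical polynomials with smooth coefficient
distributions, and by Tao and Vu~\cite{TV} and Nguyen and Vu~\cite{NV} for
several ensembles under a moment assumption of order $2+\eps$. Flasche and
Kabluchko~\cite{FK} determined the limiting mean density away from the origin
assuming only a second moment. Their theorem is the subject of this note.

\subsection{The four ensembles}
Throughout, $\xi_0,\xi_1,\ldots$ are i.i.d.\ real random variables with
\begin{equation}\label{eq:moments}
\E\xi_0=0,\qquad \E\xi_0^2=1,
\end{equation}
and
\[
P_n(z):=\sum_{k=0}^\infty f_{n,k}\xi_kz^k,\qquad f_{n,k}\ge0,\qquad
f_{n,k}^2=
\begin{cases}
\binom nk\ind_{\{k\le n\}} & \text{spherical polynomials (SP)},\\
n^k/k! & \text{flat analytic functions (FAF)},\\
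\binom{n+k-1}{k} & \text{hyperbolic analytic functions (HAF)},\\
(n^k/k!)\ind_{\{k\le n\}} & \text{Weyl polynomials (WP)}.
\end{cases}
\]
Put $J=\R$ for SP and FAF, and $J=(-1,1)$ for HAF and WP. For positive $r\in J$
we have $\E\sum_kf_{n,k}|\xi_k|r^k<\infty$, so $P_n$ is almost surely analytic on
$\{z:|z|\in J\}$.

We write $N_n(I)$ for the number of zeroes of $P_n$ in $I$, counted with
multiplicity. As in~\cite{TV,NV}, a polynomial that vanishes identically is
considered to have no zeroes.

\subsection{The variance}
Define the functions $g$ and $\gamma(t):=g'(t^2)+t^2g''(t^2)$ by the table
\[
\begin{array}{c|ccc}
 & \text{SP} & \text{FAF and WP} & \text{HAF}\\ \hline
g(u) & \log(1+u) & u & -\log(1-u)\\
\sqrt{\gamma(t)} & 1/(1+t^2) & 1 & 1/(1-t^2)
\end{array}
\]
For $u\ge0$ in $J$ we then have
\begin{equation}\label{eq:variance}
\sum_{k=0}^\infty f_{n,k}^2u^k=
\begin{cases}
\e^{ng(u)} & \text{for SP, FAF and HAF},\\
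\e^{ng(u)}\,\PP[\mathrm{Poi}(nu)\le n] & \text{for WP}.
\end{cases}
\end{equation}
The function used in~\cite{FK} is $p(t):=g(t^2)$. It satisfies
$p'(t)/t+p''(t)=4\gamma(t)$.

\subsection{Main result}
\begin{theorem}\label{thm:main}
Assume~\eqref{eq:moments}. For each of the four ensembles and every
$[a,b]\subset J$ with $a\le b$,
\[
\lim_{n\to\infty}\frac{\E N_n[a,b]}{\sqrt n}
=\frac1\pi\int_a^b\sqrt{\gamma(t)}\D t
=\frac1{2\pi}\int_a^b\sqrt{\frac{p'(t)}t+p''(t)}\D t .
\]
The same holds if the zeroes are counted without multiplicity.
\end{theorem}

For $0\notin[a,b]$ this is~\cite[Theorem~1.1]{FK}. The case $0\in[a,b]$ was left
open in~\cite[Section~1.6]{FK}. It has the following consequence.

\begin{corollary}
Under~\eqref{eq:moments}, spherical polynomials satisfy $\E N_n(\R)\sim\sqrt n$.
\end{corollary}

\begin{proof}
By the theorem, $\E N_n[-1,1]\sim\sqrt n/2$, and each of the points $-1,0,1$
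contributes $o(\sqrt n)$. Since $z^nP_n(1/z)$ has the law of $P_n(z)$, the sets
$\{|t|>1\}$ and $\{0<|t|<1\}$ contain the same expected number of zeroes.
\end{proof}

\subsection{Method of proof}
We cut $[a,b]$ into windows of length $\delta/\sqrt n$. The central limit theorem
for two values of $P_n$ gives the probability of a sign change across a window.
What remains is to show that windows with two or more zeroes contribute little.
On such a window the normalized function is typically small. Since a window may
contain polynomially many zeroes, we need to bound the probability of being very
small by a high power of $1/n$.

The value at one point is a sum of the $\xi_k$ with weights $O(n^{-1/12})$. The
behavior of the characteristic function of $\xi_0$ near $0$ therefore gives a
Gaussian-type small ball bound down to the scale $n^{-1/12}$. The hard step
in~\cite{FK} is to go far below this scale. We stay at this scale and use the fact
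that the function is small on the \emph{whole} window. Its values at $d$ distinct
points have a non-degenerate covariance matrix, so the same easy argument gives
the bound $O(n^{-d/12})$. Taking $d=49$ is enough.

\subsection{Comments}
Comparing zeroes with sign changes is the strategy of~\cite{EO,IM}; Flasche~\cite{F}
used it for trigonometric polynomials. From~\cite{FK} we borrow the local
rescaling, the reading of the squared weights as probabilities, the choice of
thresholds in~\eqref{eq:tail}, and the use of the first large coefficient in
Lemma~\ref{lem:crude}, which they trace to~\cite{IM}. Lemma~\ref{lem:blaschke} is
a standard form of Jensen's inequality; a version with the supremum norm appears
in~\cite{NV}, where it is also observed that a lower bound at \emph{some} point of
each window suffices. The smoothing inequality in Section~\ref{sec:small} is
Esseen's~\cite{E}, and the improvement of concentration bounds with the dimension
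is familiar from Hal\'asz~\cite{H}. The closest precedent for our use of it is the
work of Angst, Pautrel and Poly~\cite{APP}. They derive uniform integrability of
zero counts from a multidimensional small ball estimate involving derivatives, for
periodic signals and under a third moment assumption.

Our contribution is to show that, for the four ensembles, the many-point bound of
Section~\ref{sec:small} can replace all fine-scale anti-concentration. In earlier
work this was obtained from moderate deviations and a refined local limit
theorem~\cite{FK}, from lacunary subsequences~\cite{TV}, or from results of Tur\'an
and Hal\'asz~\cite{NV}. We also need no functional limit theorem, no Rice formula,
and no complex asymptotics for the truncated exponential series. None of the
results just cited is assumed below.

\subsection{Notation}
Fix $[a,b]$ and a positive $B\in J$ with $[a,b]\subset(-B,B)$. Let
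\[
K_n:=\{t\in[a,b]:|t|\ge n^{-1/3}\},\qquad \varphi(v):=\E\e^{\I v\xi_0},
\qquad 0<\delta\le1/4 .
\]
Constants $C,c>0$ and those implied by $O(\cdot)$ depend only on the ensemble, on
$a,b,B$ and on the law of $\xi_0$. In particular, they do not depend on $\delta$.
The meaning of ``large $n$'' and the terms $o(1)$ may depend on $\delta$, but they
are uniform in $t\in K_n$. For an analytic function $F$ we put
\[
M_R(F):=\Big(\frac1{2\pi}\int_0^{2\pi}|F(R\e^{\I\theta})|^2\D\theta\Big)^{1/2}.
\]

\section{Sign changes in a small window}

\subsection{The rescaled function}
For $t\in K_n$ let
\[
Q(z)=Q_{n,t}(z):=\exp\Big(-\frac n2\,p\Big(t+\frac z{\sqrt n}\Big)\Big)
P_n\Big(t+\frac z{\sqrt n}\Big)=:\sum_{k=0}^\infty w_k(z)\xi_k .
\]
For large $n$ this function is analytic in $|z|<2$ and real for real $z$. Its
number of zeroes in $[0,\delta)$ is
\[
\nu=\nu_{n,t}:=N_n\big[t,t+\delta/\sqrt n\big).
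\]

\begin{lemma}\label{lem:local}
For large $n$, uniformly in $t\in K_n$, $x,y\in[0,1]$ and $|z|\le1$,
\begin{gather}
\E[Q(x)Q(y)]=\e^{-\gamma(t)(x-y)^2/2}+o(1),\qquad \E|Q(z)|^2\le C,
\label{eq:cov}\\
\sup_k|w_k(x)|\le\eps_n:=Cn^{-1/12}.\label{eq:weights}
\end{gather}
\end{lemma}

This is a direct computation from~\eqref{eq:variance}, given in
Section~\ref{sec:aux}.

\subsection{The probability of a sign change}
\begin{lemma}\label{lem:sign}
Uniformly in $t\in K_n$,
\[
\PP[Q(0)Q(\delta)=0]=o(1),\qquad
\PP[Q(0)Q(\delta)<0]=\frac\delta\pi\sqrt{\gamma(t)}+O(\delta^3)+o(1).
\]
\end{lemma}

\begin{proof}
By compactness, it is enough to consider a subsequence of $n$ and points
$t_n\in K_n$ converging to some $t\in[a,b]$. Let $X=(Q(0),Q(\delta))$. Since
$\varphi(v)=\exp(-v^2/2+o(v^2))$ as $v\to0$, Lemma~\ref{lem:local} gives, for
fixed $u\in\R^2$,
\[
\E\e^{\I\langle u,X\rangle}=\prod_k\varphi\big(u_1w_k(0)+u_2w_k(\delta)\big)
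=\exp\big(-\tfrac12\Var\langle u,X\rangle+o(1)\big).
\]
Hence $X$ converges in law to $(\langle G,e\rangle,\langle G,e'\rangle)$, where
$G$ is standard normal in $\R^2$ and $e,e'$ are unit vectors at the angle
\[
\alpha=\arccos\e^{-\gamma(t)\delta^2/2}=\delta\sqrt{\gamma(t)}+O(\delta^3).
\]
The two limiting coordinates are almost surely non-zero. By rotation invariance of
$G$, they have opposite signs with probability $\alpha/\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} assuming that clusters are negligible}
Lemma~\ref{lem:cluster} below states that
$\E[\nu\ind_{\{\nu\ge2\}}]\le C\delta^{4/3}+C/n$. A sign change forces a zero.
Conversely, if $\nu=1$ and $Q(0)Q(\delta)\ne0$, the zero is simple and forces a
sign change. Thus
\[
\ind_{\{Q(0)Q(\delta)<0\}}\le\nu\le
\ind_{\{Q(0)Q(\delta)\le0\}}+\nu\ind_{\{\nu\ge2\}},
\]
and the number of distinct zeroes in the window lies between the same bounds. With
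Lemma~\ref{lem:sign} we obtain, uniformly in $t\in K_n$,
\begin{equation}\label{eq:window}
\E\nu_{n,t}=\frac\delta\pi\sqrt{\gamma(t)}+O(\delta^{4/3})+o(1).
\end{equation}

Let $h=\delta/\sqrt n$ and $t_j=a+jh$ for $0\le j\le(b-a)/h$. The windows
$[t_j,t_j+h)$ cover $[a,b]$, and all but the last are contained in it. Those with
$t_j\notin K_n$ lie in $[-2n^{-1/3},2n^{-1/3}]$. By Lemma~\ref{lem:crude} below,
this interval contains $O(n^{1/3})$ zeroes on average. By this bound
or~\eqref{eq:window}, the last window also contributes $o(\sqrt n)$.
Summing~\eqref{eq:window} therefore gives
\[
\frac{\E N_n[a,b]}{\sqrt n}
=\frac1\pi\sum_{j:\,t_j\in K_n}h\sqrt{\gamma(t_j)}+O(\delta^{1/3})+o(1)
=\frac1\pi\int_a^b\sqrt{\gamma(t)}\D t+O(\delta^{1/3})+o(1).
\]
Let $n\to\infty$ and then $\delta\to0$. \qed

\section{Windows containing several zeroes}

\subsection{The main lemmas}
\begin{lemma}\label{lem:cluster}
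For large $n$ and all $t\in K_n$, we have
$\E[\nu\ind_{\{\nu\ge2\}}]\le C\delta^{4/3}+C/n$.
\end{lemma}

The proof combines three facts, established afterwards: many zeroes make a
function small, the total number of zeroes is of polynomial size, and $Q$ is rarely
small on a whole window.

\begin{lemma}\label{lem:blaschke}
Let $0<\rho<1$. If $F$ is analytic near the disk $|z|\le R$ and has at least $m$
zeroes in $|z|\le\rho R$, then
\[
\max_{|z|\le\rho R}|F(z)|\le
\frac1{1-\rho}\Big(\frac{2\rho}{1+\rho^2}\Big)^mM_R(F).
\]
\end{lemma}

\begin{lemma}\label{lem:crude}
If $n^{-1/2}\le r\le B$, then $\E\big[N_n[-r,r]^2\big]\le C(nr^2)^2$.
\end{lemma}

\begin{lemma}\label{lem:small}
For large $n$, all $t\in K_n$ and all $T>0$,
\[
\PP\Big[\max_{x\in[0,\delta]}|Q(x)|\le T\Big]\le11\,T+n^{-4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cluster} given
Lemmas~\ref{lem:blaschke}--\ref{lem:small}]
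Suppose $\nu\ge m$. Lemma~\ref{lem:blaschke} with $R=1$ and $\rho=\delta$ gives
$\max_{[0,\delta]}|Q|\le2(2\delta)^mM_1(Q)$. So either $M_1(Q)>(2\delta)^{-m/3}$
or $\max_{[0,\delta]}|Q|\le2(2\delta)^{2m/3}$. By~\eqref{eq:cov},
$\E M_1(Q)^2\le C$. Markov's inequality and Lemma~\ref{lem:small} yield
\begin{equation}\label{eq:tail}
\PP[\nu\ge m]\le C(2\delta)^{2m/3}+n^{-4}.
\end{equation}
Moreover, $\E\nu^2\le Cn^2$ by Lemma~\ref{lem:crude} with $r=B$. Distinguishing
the cases $\nu\le n^3$ and $\nu>n^3$, we get
\[
\E[\nu\ind_{\{\nu\ge2\}}]\le2\sum_{m=2}^{n^3}\PP[\nu\ge m]+n^{-3}\,\E\nu^2
\le C\delta^{4/3}+C/n.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blaschke}}
We may take $R=1$. Let $z_1,\ldots,z_m$ be zeroes of $F$ in $|z|\le\rho$, and let
$\beta(z)=\prod_j(z-z_j)/(1-\bar z_jz)$. Fix $|z|\le\rho$. The quotient $F/\beta$
is analytic and $|\beta|=1$ on the unit circle, so Cauchy's formula gives
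$|(F/\beta)(z)|\le M_1(F)/(1-\rho)$. Each factor of $\beta(z)$ satisfies
\[
\Big|\frac{z-z_j}{1-\bar z_jz}\Big|^2
=1-\frac{(1-|z|^2)(1-|z_j|^2)}{|1-\bar z_jz|^2}
\le1-\frac{(1-\rho^2)^2}{(1+\rho^2)^2}=\Big(\frac{2\rho}{1+\rho^2}\Big)^2 .
\]
Multiplying these bounds proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:crude}}
Fix $\rho\in(0,1)$ with $B/\rho\in J$, and put
\[
N=N_n[-r,r],\qquad R=r/\rho,\qquad W=\e^{-ng(R^2)/2}M_R(P_n),\qquad
\tau=\min\{k:|\xi_k|\ge1\}.
\]
Then $g(R^2)\le Cr^2$, and $\E W^2\le1$ by~\eqref{eq:variance}. Since
$\E\xi_0^2=1$, we have $\PP[|\xi_0|\ge1]>0$. Hence $\tau$ is geometric and
$\E\tau^4<\infty$. As $nr^2\ge1$, it suffices to prove
\begin{equation}\label{eq:crude}
N\le C(nr^2+\tau^2+W).
\end{equation}
If $f_{n,\tau}=0$, we are in a polynomial case and $N\le n<\tau$. Otherwise
$f_{n,\tau}^2\ge(n/\tau)^\tau$ in all four cases, the right-hand side being $1$
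for $\tau=0$. Cauchy's estimate for the coefficient of $z^\tau$ and
Lemma~\ref{lem:blaschke} then give
\[
\e^{-\tau^2}\le\tau^{-\tau/2}\le f_{n,\tau}|\xi_\tau|r^\tau
\le\max_{|z|\le r}|P_n(z)|\le C\e^{-cN}\e^{Cnr^2}W .
\]
Taking logarithms and using $\log W\le W$ yields~\eqref{eq:crude}. \qed

\section{The probability of being small on a whole window}\label{sec:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix an integer $d\ge1$, and let $x_j=j\delta/d$ and $X=(Q(x_1),\ldots,Q(x_d))$.
If $Z$ is standard normal and $u\in\R^d\setminus\{0\}$, then
\[
\sum_{j,l=1}^du_ju_l\,\e^{-\gamma(t)(x_j-x_l)^2/2}
=\E\Big|\sum_{j=1}^du_j\,\e^{\I\sqrt{\gamma(t)}\,x_jZ}\Big|^2>0,
\]
because exponentials with distinct frequencies are linearly independent. The
left-hand side has a positive minimum over $|u|=1$ and $t\in[a,b]$. Hence,
by~\eqref{eq:cov}, there is $\lambda=\lambda(d,\delta)>0$ such that
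$\Var\langle u,X\rangle\ge\lambda|u|^2$ for large $n$, all $t\in K_n$ and all
$u\in\R^d$. For $d=1$ we can take $\lambda=1/2$.

Choose $\eta>0$ such that $|\varphi(v)|\le\e^{-v^2/4}$ for $|v|\le\eta$. Suppose
that $T\ge d\eps_n/\eta$ and $u\in[-1/T,1/T]^d$. By~\eqref{eq:weights}, each
$\xi_k$ enters $\langle u,X\rangle$ with a coefficient of modulus at most $\eta$.
Therefore
\[
\big|\E\e^{\I\langle u,X\rangle}\big|\le\e^{-\Var\langle u,X\rangle/4}
\le\e^{-\lambda|u|^2/4}.
\]
The Fej\'er kernel
\[
\kappa(x):=T\int_{-1/T}^{1/T}(1-T|v|)\,\e^{\I vx}\D v
=\Big(\frac{\sin(x/(2T))}{x/(2T)}\Big)^2
\]
is non-negative on $\R$ and at least $1/2$ on $[-T,T]$. So for
$T\ge d\eps_n/\eta$,
\begin{equation}\label{eq:dpoints}
\PP\Big[\max_{[0,\delta]}|Q|\le T\Big]
\le2^d\,\E\prod_{j=1}^d\kappa(Q(x_j))
\le(2T)^d\int_{\R^d}\e^{-\lambda|u|^2/4}\D u
=\big(4T\sqrt{\pi/\lambda}\,\big)^d .
\end{equation}

Put $T_n=49\eps_n/\eta=O(n^{-1/12})$. If $T\ge T_n$, then~\eqref{eq:dpoints} with
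$d=1$ gives the bound $4\sqrt{2\pi}\,T\le11\,T$. If $T<T_n$, increase $T$ to $T_n$
and use~\eqref{eq:dpoints} with $d=49$. The resulting bound is $n^{-49/12}$ times a
constant depending on $\delta$, which is at most $n^{-4}$ for large $n$.
\end{proof}

\section{Auxiliary computations}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
\emph{The covariance.} The function
\[
H(\zeta,\omega)=g(\zeta\omega)-\tfrac12g(\zeta^2)-\tfrac12g(\omega^2)
\]
is analytic in a complex neighborhood of $\{(t,t):t\in[a,b]\}$. On the diagonal
$\omega=\zeta$ we have $H=\partial_\omega H=0$ and
$\partial_\omega^2H=-\gamma(\zeta)$. For $\zeta=t+z/\sqrt n$ and
$\omega=t+z'/\sqrt n$ with $|z|,|z'|\le1$, Taylor's formula gives
\[
nH(\zeta,\omega)=-\tfrac12\gamma(t)(z-z')^2+O(n^{-1/2}).
\]
Suppose that $z,z'$ are real or that $z'=\bar z$. Then $\zeta\omega\in[0,B^2]$ for
large $n$ and $t\in K_n$. By~\eqref{eq:variance},
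$\E[Q(z)Q(z')]=\e^{nH(\zeta,\omega)}$, apart from the factor
$\PP[\mathrm{Poi}(n\zeta\omega)\le n]$ in the WP case. In that case $B<1$, so the
factor tends to $1$ uniformly by Chebyshev's inequality. Since
$Q(\bar z)=\overline{Q(z)}$, both parts of~\eqref{eq:cov} follow.

\emph{The weights.} Let $s=t+x/\sqrt n$, so that $\frac12n^{-1/3}\le|s|\le B$ for
large $n$. Let $Y_1,Y_2,\ldots$ be i.i.d.\ with generating function
$\E z^{Y_1}=\e^{g(s^2z)-g(s^2)}$; this is a Bernoulli, Poisson or geometric law.
Comparing coefficients shows that
\[
w_k(x)^2=f_{n,k}^2s^{2k}\e^{-ng(s^2)}\le\PP[Y_1+\dots+Y_n=k],
\]
with equality except for $k>n$ in the WP case. We have
$\PP[Y_1=1,\,Y_2=0]=s^2\e^{-2g(s^2)}$. Hence, for $|\theta|\le\pi$,
\[
\big|\E\e^{\I\theta Y_1}\big|^2=\E\cos\big(\theta(Y_1-Y_2)\big)
\le1-s^2\e^{-2g(s^2)}(1-\cos\theta)\le\e^{-cs^2\theta^2}.
\]
Fourier inversion now gives~\eqref{eq:weights}:
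\[
w_k(x)^2\le\frac1{2\pi}\int_{-\pi}^{\pi}\e^{-cns^2\theta^2/2}\D\theta
\le\frac C{|s|\sqrt n}\le Cn^{-1/6}.\qedhere
\]
\end{proof}

\end{document}
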